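\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\ve}{\varepsilon}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\NN}{\mathcal N}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Poisson statistics for Anderson-Bernoulli Hamiltonians]
{A short proof of Poisson statistics for Anderson-Bernoulli Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bourgain's theorem on Poisson eigenvalue statistics for certain 1D
Anderson-Bernoulli Hamiltonians. It rests on Sturm oscillation and on Furstenberg's convergence of
directions at a single energy, with no rate. Localization, large deviations and the Lyapounov exponent
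play no role. The argument applies to every nonconstant IID potential, without moment assumptions.
\end{abstract}

\maketitle

\section{\bf Introduction}

This Note simplifies the proof of the theorem of Bourgain \cite{B3} on the local eigenvalue statistics
of certain Anderson-Bernoulli (A-B) Hamiltonians, and of its recent extension by Han \cite{H}.

Consider on $\ell^2(\mathbb Z)$ the operator
\begin{equation}\label{H}
(H\psi)_n=\psi_{n+1}+\psi_{n-1}+v_n\psi_n,
\end{equation}
where the $v_n$ are real, IID and not almost surely constant. In the A-B model with coupling
$\lambda\ne0$, they take the values $\pm\lambda$ with equal probability.
Let $H_\Lambda$ be the Dirichlet restriction of $H$ to a finite interval $\Lambda\subset\mathbb Z$, and let
$X_\Lambda(I)$ be the number of its eigenvalues in $I\subset\mathbb R$. A subscript $n$ in place of
$\Lambda$ stands for $[1,n]$. The integrated density of states (IDS) is
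\begin{equation}\label{ids}
\NN(E)=\lim_{n\to\infty}\frac1n\,\EE X_n\big((-\infty,E]\big).
\end{equation}
We write $\NN(I)=\NN(b)-\NN(a)$ for $I=(a,b]$, and $k(E)=\NN'(E)$ where this derivative exists.
The couplings treated in \cite{B3} are those provided by an earlier result.

\begin{proposition}[see \cite{B1}]\label{P1}
Given $\delta_0,C>0$ and an integer $r\ge1$, there is $\lambda_0>0$ with the following property.
Let $0<|\lambda|<\lambda_0$ be algebraic of degree less than $C$. Assume that its minimal polynomial in
$\mathbb Z[X]$ has coefficients bounded by $|\lambda|^{-C}$ and has a root of modulus at least $1$.
Then the IDS of the A-B model is of class $C^r$ on a neighborhood of $[-2+\delta_0,2-\delta_0]$.
\end{proposition}

We prove the following.

\begin{proposition}\label{P2}
Let $H$ be as in \eqref{H} and assume that $\NN$ is differentiable at $E_0$. As $N\to\infty$, the point process
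$$
\{N(E-E_0)\}_{E\in\Spec H_N}
$$
converges in distribution, for the vague topology, to the Poisson process on $\mathbb R$ of intensity
$k(E_0)$.
\end{proposition}

This applies to $\lambda$ as in Proposition \ref{P1} and every $|E_0|\le2-\delta_0$. The limit has
almost surely no point at $0$ or $L$, so the rescaled eigenvalues from $[E_0,E_0+\frac LN]$ converge to the
Poisson process on $[0,L]$. Letting then $L\to\infty$ gives the main theorem of \cite{B3}
(Proposition 2 there). Proposition \ref{P1}, which is a quoted input in \cite{B3} as well, serves only to
ensure that the intensity $k(E_0)$ exists.

The proof in \cite{B3} follows \cite{B2}. It combines bounded densities for the Furstenberg measures, large
deviation estimates, Anderson localization and an analysis of pairs of approximate eigenvectors.

The closest work to ours is \cite{H}, which obtains Poisson statistics, after unfolding by the IDS, for all
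bounded nonconstant IID potentials. Han compares the Pr\"ufer phases at two nearby energies and shows that the
first time $T$ at which they differ by a full turn is asymptotically exponential. This is the main step there.
It uses a function with exact drift built from the stationary measures, the continuity of these measures in
the energy, projective contraction derived from the Lyapounov exponent, bounds on exit and occupation times,
and a Laplace transform computation. The process is then restarted at the successive crossings.

We keep from \cite{H} the time $T$ and its small overshoot, the use of non-atomicity to control
rounding, and the final division into a fixed number of blocks. The exponential law and the estimates
leading to it turn out to be unnecessary. They are replaced by one observation (Lemma \ref{L3}): cutting a
box at a given site, far from its ends, is unlikely to change the number of eigenvalues in a short window,
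\emph{however long the box is}. No rate is needed, since the block argument makes a bounded number of cuts.
The uniformity in the length gives the mean count directly from \eqref{ids}, and one more cut, at $T$, gives a
Minami-type bound.

Thus only two classical facts are used, and both are reproved below.
\begin{itemize}
\item[(1)] The Pr\"ufer phase counts eigenvalues (Sturm).
\item[(2)] At the energy $E_0$, the random matrix products converge in direction to a limit without atoms
(Furstenberg).
\end{itemize}

Several of the devices involved are older. Approximation by independent blocks goes back to Molchanov
\cite{Mo} and Minami \cite{Mi}. That in 1D a Wegner estimate and independence yield a Minami estimate is an
idea of Klopp \cite{K}, which also underlies \cite[\S4]{B3}. Relative Pr\"ufer phases were used for local
statistics in \cite{K-S} and \cite{K-N}.

We use the transfer matrices in projective form. If $\psi$ solves $H\psi=E\psi$ with $\psi_0=0$ and
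$\psi_1=1$, the ratios $w_n=-\psi_n/\psi_{n+1}\in\mathbb R\cup\{\infty\}$ satisfy
\begin{equation}\label{ric}
w_0=0,\qquad w_n=g_{E-v_n}w_{n-1},\qquad
g_t=\begin{pmatrix}0&-1\\1&t\end{pmatrix}:\ w\mapsto-\frac1{w+t}.
\end{equation}
The eigenvalues of $H_n$ are simple, and they are the energies at which $w_n=\infty$.

\section{Preliminary lemmas}

Identify $\mathbb R\cup\{\infty\}$ with $\TT=\mathbb R/\mathbb Z$ through $w=-\cot\pi x$. Let $d$ be the
distance on $\TT$, applied also to real numbers, and let $\{x\}=x-\lfloor x\rfloor$. The map $g_t$ lifts
to the increasing homeomorphism $f_t$ of $\mathbb R$ given by
$$
f_t(x)=1+\tfrac1\pi\arctan(t-\cot\pi x)\quad(0<x<1),\qquad f_t(0)=\tfrac12,
$$
and $f_t(x+1)=f_t(x)+1$. From this formula,
\begin{equation}\label{mono}
0\le f_{t'}(x)-f_t(x)\le t'-t\qquad\text{for }t\le t'.
\end{equation}
The Pr\"ufer phase is the lift of \eqref{ric}, namely
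$$
\theta_0(E)=\tfrac12,\qquad\theta_n(E)=f_{E-v_n}\big(\theta_{n-1}(E)\big).
$$
By induction on $n\ge1$, it is continuous and strictly increasing in $E$, and it tends to $\frac12$ as
$E\to-\infty$. It is an integer exactly when $w_n=\infty$. This gives Sturm's formula
\begin{equation}\label{sturm}
X_n\big((-\infty,E]\big)=\lfloor\theta_n(E)\rfloor.
\end{equation}

For $\Lambda=(j,j+m]$, we also need the phase computed from right to left,
$$
\varphi_\Lambda(E)=f_{E-v_{j+1}}\circ\cdots\circ f_{E-v_{j+m}}\big(\tfrac12\big).
$$
The random functions $\varphi_\Lambda$ and $\theta_m$ have the same law. We claim that
\begin{equation}\label{glue}
\begin{aligned}
X_\Lambda\big((-\infty,E]\big)&=\lfloor\varphi_\Lambda(E)\rfloor,\\
X_{j+m}\big((-\infty,E]\big)&=\lfloor\theta_j(E)-\tfrac12+\varphi_\Lambda(E)\rfloor.
\end{aligned}
\end{equation}
The first line holds because reversing the potential preserves the spectrum. For the second, let $\sigma$ be
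the reflection $w\mapsto1/w$, that is $x\mapsto\frac12-x$, and note that
\begin{equation}\label{sym}
g_t^{-1}=\sigma g_t\sigma.
\end{equation}
Hence $F=f_{E-v_{j+m}}\circ\cdots\circ f_{E-v_{j+1}}$ satisfies
$F^{-1}(0)\equiv\frac12-\varphi_\Lambda(E)\pmod1$. Since $F$ is increasing and commutes with integer shifts,
$$
\lfloor F(x)\rfloor=\lfloor x-F^{-1}(0)\rfloor=\lfloor x-\tfrac12+\varphi_\Lambda(E)\rfloor+\ell
$$
with an integer $\ell$ independent of $x$. At $x=\frac12$, the first and last integer parts both equal
$X_\Lambda((-\infty,E])$, so $\ell=0$. Taking $x=\theta_j(E)$ proves \eqref{glue}.

Fix from now on an arbitrary $E_0\in\mathbb R$, and set
$$
P_r^E=g_{E-v_1}\cdots g_{E-v_r},\qquad P_r=P_r^{E_0}.
$$
The next lemma is due to Furstenberg \cite{F} and Guivarc'h and Raugi \cite{G-R}; see
\cite[Part A, Chapters II and III]{B-L}. We include the usual martingale proof, which requires no moments.

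\begin{lemma}\label{L1}
There is a random point $Z\in\TT$, whose law $\nu$ has no atoms, such that
$$
\ve_r:=\sup_{x\in\TT}\EE\,d(P_rx,Z)\to0\qquad\text{as }r\to\infty.
$$
\end{lemma}

\begin{proof}
Let $\mu$ be the law of $E_0-v_1$. By compactness there is a probability measure $\nu$ on $\TT$ with
$\nu=\int g_t\nu\,d\mu(t)$. For $t\ne t'$, the map $g_{t'}^{-1}g_t$ is the translation $w\mapsto w+t-t'$,
whose only invariant probability measure is the point mass at $w=\infty$. If $\nu$ had atoms, the heaviest
ones would form a finite set invariant under $g_t$ for $\mu$-a.e.\ $t$, hence for two values of $t$. This set
would be $\{\infty\}$, which no $g_t$ preserves. So $\nu$ has no atoms, and
\begin{equation}\label{tau}
\tau(\ve):=\sup_x\nu\{y:d(x,y)\le\ve\}\to0\qquad\text{as }\ve\to0.
\end{equation}

For $u\in C(\TT)$, the sequence $(P_r\nu)(u)$ is a bounded martingale. It converges almost surely, and
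orthogonality of its increments gives
$$
\sum_r\EE\int\big|(P_rg_t\nu)(u)-(P_r\nu)(u)\big|^2d\mu(t)<\infty.
$$
Let $u$ range over a countable dense set. By Fubini, there are $t\ne t'$ such that $P_r\nu$, $P_rg_t\nu$ and
$P_rg_{t'}\nu$ almost surely have a common weak limit $\nu_\infty$. Moreover $\EE\nu_\infty=\nu$.
A subsequence of $P_r$ converging in $SL_2(\mathbb R)$ would force $g_t\nu=g_{t'}\nu$, so that $\nu$
would be a point mass. Therefore $\|P_r\|\to\infty$ almost surely.

When $\|P\|>1$, let $p(P)\in\TT$ be the direction of the major axis of the image of the unit disc under $P$.
By the singular value decomposition, if $\|P\|$ is large enough in terms of $\ve$, then
\begin{equation}\label{svd}
d\big(x,p(P^{-1})\big)>\ve\quad\Longrightarrow\quad d\big(Px,p(P)\big)<\ve.
\end{equation}
By \eqref{tau} and \eqref{svd}, $P_r\nu-\delta_{p(P_r)}\to0$ weakly. Thus $p(P_r)$ converges almost surely to a
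point $Z$ with $\delta_Z=\nu_\infty$, and $Z$ has law $\nu$. By \eqref{sym}, $P_r^{-1}$ is distributed as
$\sigma P_r\sigma$, so $p(P_r^{-1})$ converges in law to $\sigma Z$. As $\TT$ is compact, it follows that
$$
\limsup_{r\to\infty}\ \sup_x\PP\big[d\big(x,p(P_r^{-1})\big)\le\ve\big]\le\tau(\ve).
$$
Now \eqref{svd} gives $\limsup\ve_r\le\ve+\tau(\ve)$ for every $\ve>0$.
\end{proof}

Consequently, modulo $1$, a phase is nearly determined by its last few steps, and these hardly feel a small
change of energy. We need this in the following form.

\begin{lemma}\label{L2}
Let $\omega(\delta)$ be the supremum of
$$
\EE\big|\{y+\varphi_m(b)\}-\{x+\varphi_m(a)\}\big|
$$
over $m\ge1/\delta$, over $a,b\in[E_0-\delta,E_0+\delta]$, and over real $x,y$ with $d(x,y)\le\delta$.
Then $\omega(\delta)\to0$ as $\delta\to0$.
\end{lemma}

\begin{proof}
For $m\ge r$ we have $\varphi_m(E)=P_r^EU$ in $\TT$, with $U$ independent of $v_1,\dots,v_r$.
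Conditioning on $U$ gives $\EE\,d(P_rU,P_r0)\le2\ve_r$, whence
$$
\EE\,d\big(\varphi_m(E),Z\big)\le\EE\max_xd(P_r^Ex,P_rx)+3\ve_r.
$$
For fixed $r$, the first term on the right does not involve $m$, and it tends to $0$ as $E\to E_0$ by dominated
convergence. So $d(\varphi_m(E),Z)\to0$ in probability as $m\to\infty$ and $E\to E_0$ jointly.

Fix $\ve>0$ and take $\delta\le\ve$ small enough. Outside an event of probability at most $\ve+\tau(2\ve)$, both
$\varphi_m(a)$ and $\varphi_m(b)$ are within $\ve$ of $Z$ in $\TT$, and $d(x+Z,0)>2\ve$. Then
$x+\varphi_m(a)$ and $y+\varphi_m(b)$ lie on an arc of length $4\ve$ that avoids $0$, so their fractional parts
differ by at most $4\ve$. Thus $\omega(\delta)\le5\ve+\tau(2\ve)$, and we conclude by \eqref{tau}.
\end{proof}

Until the end of \S4, we let $I=(a,b]$ and write
$$
X_\Lambda=X_\Lambda(I),\qquad D_j=\theta_j(b)-\theta_j(a).
$$
The symbol $o(1)$ denotes a deterministic quantity that tends to $0$ as $a,b\to E_0$ and $n,m\to\infty$,
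\emph{with no relation imposed between these limits}. By \eqref{sturm},
\begin{equation}\label{round}
D_n-X_n=\{\theta_n(b)\}-\{\theta_n(a)\}\in(-1,1).
\end{equation}

\begin{lemma}\label{L3}
{\rm(i)} Define $R_{j,m}$ by
\begin{equation}\label{cut}
X_{j+m}=D_j+X_{(j,j+m]}+R_{j,m}.
\end{equation}
Then $|R_{j,m}|\le2$. If $m\ge1/\delta$ and $a,b\in[E_0-\delta,E_0+\delta]$, then
$$
\EE\big[\,|R_{j,m}|\ \big|\ v_1,\dots,v_j\big]\le2\omega(\delta)\quad\text{on the event }d(D_j,0)\le\delta.
$$

{\rm(ii)} We have $\EE\big|X_{n+m}-X_n-X_{(n,n+m]}\big|=o(1)$.
\end{lemma}

\begin{proof}
Put $\varphi=\varphi_{(j,j+m]}$, $x=\theta_j(a)-\frac12$ and $y=\theta_j(b)-\frac12$. By \eqref{glue},
$$
R_{j,m}=\big(\{\varphi(b)\}-\{\varphi(a)\}\big)-\big(\{y+\varphi(b)\}-\{x+\varphi(a)\}\big).
$$
Here $x$ and $y$ are functions of $v_1,\dots,v_j$ with $y-x=D_j$, while $\varphi$ is independent of these
variables. So (i) follows from the definition of $\omega$.

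Since $\theta_n$ and $\varphi_n$ have the same law, \eqref{round} and Lemma \ref{L2} give
$\EE|D_n-X_n|=o(1)$. As $X_n$ is an integer, $\PP[d(D_n,0)>\delta]=o(1)$ for each fixed $\delta$. By (i),
$\EE|R_{n,m}|\le2\omega(\delta)+o(1)$, and $\delta$ is arbitrary. Substituting in \eqref{cut} proves (ii).
\end{proof}

\section{An asymptotic Wegner estimate}

Because Lemma \ref{L3} is uniform in $m$, it compares a finite box with the infinite volume limit.

\begin{proposition}\label{P3}
We have $\EE X_n=n\,\NN(I)+o(1)$.
\end{proposition}

\begin{proof}
By Lemma \ref{L3}(ii),
$$
\eta:=\sup_{m\ge n}\big|\EE X_{n+m}-\EE X_n-\EE X_m\big|=o(1).
$$
Induction on $K$ gives $|\EE X_{Kn}-K\,\EE X_n|\le K\eta$. Divide by $K$ and let $K\to\infty$, with $n$
and $I$ fixed. By \eqref{ids}, $|n\,\NN(I)-\EE X_n|\le\eta$.
\end{proof}

\section{Near resonant eigenvalues}

If $I$ contains two eigenvalues, the phase at $b$ must gain a full turn on the phase at $a$. We cut the box
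at the first site where this happens.

\begin{proposition}\label{P4}
If $n\,\NN(I)$ remains bounded, then
$$
\EE(X_n-1)_+\le2\big(n\,\NN(I)\big)^2+o(1).
$$
\end{proposition}

\begin{proof}
Let $T=\inf\{j\ge1:D_j\ge1\}$. The event $T=j$ depends only on $v_1,\dots,v_j$. Recall that $f_t$ is increasing
and commutes with integer shifts. Hence, by \eqref{mono}, $D_j\ge1$ implies $D_{j+1}\ge1$, while $D_j<1$ implies
$D_{j+1}\le1+|I|$. In particular,
\begin{equation}\label{over}
1\le D_T\le1+|I|\qquad\text{if }T<\infty,
\end{equation}
and $T\le n$ exactly when $D_n\ge1$. By \eqref{round}, $X_n\ge1$ if $T\le n$, and $X_n\le1$ otherwise. Therefore
\begin{equation}\label{first}
\PP[T\le n]\le\EE X_n=n\,\NN(I)+o(1)
\end{equation}
and
\begin{equation}\label{second}
\EE(X_n-1)_+=\EE\big[1_{T\le n}(X_n-1)\big]\le\EE\big[1_{T\le n}(X_{2n}-1)\big]+o(1).
\end{equation}
The last step uses Lemma \ref{L3}(ii) and $X_{(n,2n]}\ge0$.

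Let $j\le n$. On the event $T=j$, \eqref{cut} and \eqref{over} give
$$
X_{2n}-1\le|I|+X_{(j,2n]}+|R_{j,2n-j}|\qquad\text{and}\qquad d(D_j,0)\le|I|.
$$
The interval $(j,2n]$ has length between $n$ and $2n$, and $X_{(j,2n]}$ is independent of $v_1,\dots,v_j$.
By Proposition \ref{P3}, Lemma \ref{L3}(i) and Lemma \ref{L2}, we have on this event
$$
\EE[X_{2n}-1\mid v_1,\dots,v_j]\le2n\,\NN(I)+o(1),
$$
uniformly in $j$. Summing over $j\le n$, we bound the right side of \eqref{second} by
$2n\,\NN(I)\,\PP[T\le n]+o(1)$. It remains to apply \eqref{first}.
\end{proof}

\section{Local eigenvalue statistics}

We first prove a statement that assumes no regularity of the IDS.

\begin{proposition}\label{P5}
Let $a_0<\dots<a_q$ depend on $N$ and tend to $E_0$, with $q$ fixed, and put $I_i=(a_{i-1},a_i]$. Assume that
$N\,\NN(I_i)\to\kappa_i<\infty$ for each $i$. Then $X_N(I_1),\dots,X_N(I_q)$ converge jointly in distribution
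to independent Poisson variables with means $\kappa_1,\dots,\kappa_q$.
\end{proposition}

\begin{proof}
Fix $s_1,\dots,s_q\in[0,1)$ and set
$$
Y_\Lambda=\prod_i(1-s_i)^{X_\Lambda(I_i)},\qquad S=\sum_is_i\kappa_i,\qquad
\kappa=\sum_i\kappa_i,\qquad I=(a_0,a_q].
$$
By the continuity theorem for generating functions, it suffices to show that $\EE Y_N\to e^{-S}$.

Fix an integer $K>\kappa$ and split $[1,N]$ into consecutive intervals $\Lambda_1,\dots,\Lambda_K$ of length
$N/K+O(1)$. Below, $o(1)$ refers to $N\to\infty$ with $K$ fixed. Apply Lemma \ref{L3}(ii) to each of the $K-1$ cuts
and each $I_i$. Since counts are integers, with probability $1-o(1)$ we have
$X_N(I_i)=\sum_\ell X_{\Lambda_\ell}(I_i)$ for all $i$. The blocks are independent, so
\begin{equation}\label{prod}
\EE Y_N=\prod_{\ell=1}^K\EE Y_{\Lambda_\ell}+o(1).
\end{equation}

Next, for any $\Lambda$,
$$
0\le Y_\Lambda-1+\sum_is_iX_\Lambda(I_i)\le\big(X_\Lambda(I)-1\big)_+.
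$$
The lower bound is the inequality $\prod(1-u_j)\ge1-\sum u_j$ for $u_j\in[0,1]$. The upper bound is trivial
if $X_\Lambda(I)=0$. Otherwise it follows from $Y_\Lambda\le1-s_i$, for any $i$ with $X_\Lambda(I_i)\ge1$.
Taking expectations and using Propositions \ref{P3} and \ref{P4}, we get
$$
\Big|\EE Y_{\Lambda_\ell}-\Big(1-\frac SK\Big)\Big|\le\frac{2\kappa^2}{K^2}+o(1).
$$
Both numbers on the left lie in $[0,1]$. Hence, by \eqref{prod},
$$
\limsup_{N\to\infty}\Big|\EE Y_N-\Big(1-\frac SK\Big)^K\Big|\le\frac{2\kappa^2}K.
$$
Letting $K\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
Given $x_0<\dots<x_q$, take $a_i=E_0+x_i/N$. Differentiability at $E_0$ gives
$N\,\NN(I_i)\to k(E_0)(x_i-x_{i-1})$. By Proposition \ref{P5}, the numbers of rescaled eigenvalues in the intervals
$(x_{i-1},x_i]$ converge jointly to the counts of the Poisson process of intensity $k(E_0)$. This implies
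convergence of the point processes, since every continuous function of compact support is a uniform limit of
step functions on a fixed bounded interval.
\end{proof}

\begin{remark}
Let $E_0$ be interior to the almost sure spectrum. The IDS is continuous \cite{D-S} and strictly increasing
near $E_0$, so for large $N$ we may instead define $a_i$ by $\NN(a_i)=\NN(E_0)+x_i/N$. Proposition \ref{P5} then
shows that the unfolded eigenvalues $N(\NN(E)-\NN(E_0))$, $E\in\Spec H_N$, converge to the Poisson process of
intensity $1$. This recovers \cite[Theorem 1.1]{H} without the assumption that the potential is bounded.
\end{remark}

\end{document}
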